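# Ewens–Pitman fragmentations: splitting one block at a time, and a Markovian Ewens process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Pitman constructed an exchangeable fragmentation of $\mathbb N$ with Ewens marginals. We extend their theorem to the two-parameter family and determine exactly which parameter paths are possible. Our main result is a version conditioned on the number of blocks. For every $\alpha\in[-1,1)$, the Gibbs partitions of $[n]$ of type $\alpha$ with $1,2,\dots,n$ blocks can be generated by successive binary splits, with the splitting block chosen proportionally to its size minus one. This range of $\alpha$ is sharp for that rule. We also construct a Markovian Ewens fragmentation of $\mathbb N$ with explicit rates.

## 1. Introduction

Write $(x)_m=x(x+1)\cdots(x+m-1)$. For $\alpha<1$ put $w_m=(1-\alpha)_{m-1}$. Let $\mu_{n,k}$ be the law on partitions of $[n]$ into $k$ blocks given by
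$$\mu_{n,k}(\pi)=\frac1{B_{n,k}}\prod_{C\in\pi}w_{|C|},$$
where $B_{n,k}$ is the normalising constant.

An exchangeable partition of $\mathbb N$ is *Gibbs of type $\alpha$* if, for every $n$, its restriction to $[n]$ has law $\mu_{n,k}$ given that its number of blocks $K_n$ equals $k$. The main examples are the Ewens–Pitman $(\alpha,\theta)$ partitions [10]. In these, element $n+1$ joins a block $C$ with probability $(|C|-\alpha)/(n+\theta)$ and otherwise starts a new block. The Ewens partition is the case $\alpha=0$.

We use two notions of fragmentation.

* An *exchangeable fragmentation* is a process of partitions of $\mathbb N$ that refines with time and whose law is invariant under finite permutations of $\mathbb N$. Its restrictions to the sets $[n]$ form a consistent exchangeable family in the sense of [7].
* A *Gibbs fragmentation of $[n]$* is a refining sequence $(\Pi_1,\dots,\Pi_n)$ with $\Pi_k\sim\mu_{n,k}$. It obeys the *linear selection rule* of [2] if, given $\Pi_k$, block $C$ is the next to split with probability $(|C|-1)/(n-k)$.

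### Previous results

Gnedin and Pitman [7] constructed an exchangeable fragmentation with marginals $(0,\theta)$, $\theta\ge0$. Another appears in [2]. The process of [7] is Markovian once the blocks carry an auxiliary order, which partly answers Pitman's request [10] for Markovian dynamics. Refinement couplings are also known from $(\alpha,\theta)$ to $(\alpha',\theta)$ for $\alpha<\alpha'$ (Pitman [9]), and from $(\alpha,\theta)$ to $(\alpha,\theta+1)$ (Dong, Goldschmidt and Martin [4]).

Berestycki and Pitman [2] constructed Gibbs fragmentations for a class of weights that includes $\alpha=-1$ and $\alpha=1/2$. The case $\alpha=0$, left open in [2, 7], was settled by Goldschmidt, Martin and Spanò [8]. They asked about general $\alpha$, for which they obtained a monotone coupling of the sets of block minima. They also noted that Gibbs fragmentations can fail to exist when $-\alpha$ is large. To my knowledge, existence for all $n$ was known only for $\alpha\in\{-1,0,1/2\}$.

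### New results

**Theorem 1.** *Let $\alpha<1$. A Gibbs fragmentation of $[n]$ obeying the linear selection rule exists for every $n$ if and only if $\alpha\ge-1$. It can then be taken to be an exchangeable Markov chain.*

For $0<\alpha<1$ we recall the following facts from [6]. The Gibbs partitions of type $\alpha$ are the mixtures of a weakly continuous family of laws $(\alpha|s)$, $s\in[0,\infty]$. Under $(\alpha|s)$ we have $K_n/n^\alpha\to s$ almost surely. This limit is called the *diversity*. For $0<s<\infty$, the block frequencies are the jumps of an $\alpha$-stable subordinator conditioned on their sum.

**Theorem 2.**

*(a) Let $t\mapsto(\alpha_t,\theta_t)$ be a continuous path with $0\le\alpha_t<1$ and $\theta_t>-\alpha_t$. An exchangeable fragmentation with marginals $(\alpha_t,\theta_t)$ exists if and only if both $\alpha_t$ and $\alpha_t+\theta_t$ are nondecreasing.*

*(b) For $0<\alpha<1$ there is an exchangeable fragmentation with marginals $(\alpha|s)$, $s\in[0,\infty]$. Hence one Gibbs partition of type $\alpha$ can be coupled to refine another if and only if its diversity is stochastically at least as large.*

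*(c) For $0<\beta\le1$ there is an exchangeable fragmentation which at time $k=1,2,\dots$ has $k$ blocks, with symmetric Dirichlet$(\beta,\dots,\beta)$ frequencies.*

The case $\alpha_t\equiv0$ of (a) is the existence theorem of [7]. Part (b) was known for $\alpha=1/2$ through the Brownian fragmentation of Aldous and Pitman [1]. Part (c) is classical for $\beta=1$. For $\beta=1/m$, Bertoin and Goldschmidt [3] gave a chain that adds $m$ blocks at a time.

**Theorem 3.** *There is an exchangeable fragmentation $(\Pi(\theta))_{\theta\ge0}$ with marginals $(0,\theta)$ that is a Markov process on unordered partitions of $\mathbb N$. At time $\theta$, a block of frequency $x$ sheds a piece of frequency $a\in(0,x)$ at rate $x\,g_\theta(a)\,da$, regardless of the other blocks, where*
$$g_\theta(a)=\int_0^1\frac{s^\theta\,ds}{(1-s+sa)^2}.$$
*Precisely, the restriction to $[j]$ together with the frequencies of its blocks is Markovian, with generator (12) below.*

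We do not claim that the finite restrictions in Theorem 3 are Markovian without the frequencies. Nor do we decide which $\alpha<-1$ admit Gibbs fragmentations with other selection rules.

To prove Theorem 1, we look for a merging kernel for the reversed chain. Its form combines the Lushnikov kernels $af(b)+bf(a)$ and the affine kernels, both discussed in [2]. This leads to a linear differential equation. The difficulty is to show that the kernel is nonnegative, which we do by a maximum principle in the upper half-plane.

## 2. Reduction to a differential equation

In Sections 2–5 we fix $n>k\ge1$ and put $N=n-k$. Unless stated otherwise, $0<|\alpha|<1$ and $\alpha\ne1/2$. For a power series $Y$ write $Y_m=[z^m]Y$. Set $u_m=w_m/m!$ and
$$U(z)=\sum_{m\ge1}u_mz^m=\frac{1-(1-z)^\alpha}{\alpha},\qquad A=\frac{zU'}{U},\qquad D=n-kA.$$
Define the operator
$$LY=DY-zY'.$$
We will often use
$$U'-1=zU'-\alpha U=(A-\alpha)U.\tag{1}$$

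**Lemma 4.** *Let $\ell$ be an affine function that is positive on $[1,\infty)$. Suppose a real power series $Y$ satisfies, for $1\le m\le N$,*
$$(LY)_m=\ell(m)u_m,\qquad Y_m\ge0,\qquad (N-m)Y_m\le\ell(m)u_m .$$
*Then there is a permutation-invariant splitting kernel from $\mu_{n,k}$ to $\mu_{n,k+1}$ that obeys the linear selection rule.*

*Proof.* Put $G=-(A-1)Y$, $f_m=Y_m/u_m$ and $h_m=G_m/u_m$. Since $LY=NY-zY'+kG$,
$$(N-m)f_m+kh_m=\ell(m)\qquad(1\le m\le N).$$
Thus $f_m,h_m\ge0$ in this range. For $a+b\le N+1$ define
$$\kappa(a,b)=(a-1)f_b+(b-1)f_a+h_a+h_b\ge0 .$$
For a partition of $[n]$ with block sizes $n_1,\dots,n_{k+1}$,
$$\sum_{i<j}\kappa(n_i,n_j)=\sum_i\big((N-n_i)f_{n_i}+kh_{n_i}\big)=\sum_i\ell(n_i)=:\Lambda>0 .$$
Because $\ell$ is affine, $\Lambda$ does not depend on the partition. Also
$$\frac12\sum_{a+b=m}\kappa(a,b)u_au_b=[z^m]\big((zU'-U)(Y-Y_0)+UG\big)=-Y_0(m-1)u_m.\tag{2}$$

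Draw $\pi'$ from $\mu_{n,k+1}$. Obtain $\pi$ by merging one pair of blocks, a pair of sizes $a,b$ being chosen with probability $\kappa(a,b)/\Lambda$. The probability of $(\pi,\pi')$ is a constant times
$$\mu_{n,k}(\pi)\,\kappa(a,b)\,w_aw_b/w_{a+b}.$$
By (2), the sum of these probabilities over all splits of a given block $C\in\pi$ is a constant times $\mu_{n,k}(\pi)(|C|-1)$. Since $\sum_{C\in\pi}(|C|-1)=N$, that constant is $1/N$. So $\pi\sim\mu_{n,k}$, and the law of $\pi'$ given $\pi$ is the required kernel. ∎

## 3. The solution and a maximum principle

Let $\Omega=\mathbb C\setminus[1,\infty)$ and $H=\{\operatorname{Im}z\ge0\}\setminus\{1\}$. Values on the *cut* $(1,\infty)$ are always taken from above. The only zero of $U$ in $\Omega\cup H$ is the simple zero at $0$.

Call $Y$ *admissible* if:

* it is analytic on $\Omega$ and real on $(-\infty,1)$;
* it continues analytically across the cut from above;
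* $\liminf\operatorname{Im}Y(z)\ge0$ as $z\to1$ and as $z\to\infty$ in $H$.

Call $Y$ *Pick* if in addition $\operatorname{Im}Y\ge0$ on $H$. By Nevanlinna's representation [5, Chapter II], a Pick function has the form
$$Y(z)=a+bz+\int_{[1,\infty)}\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\nu(dx),\qquad b\ge0,\quad \nu\ge0 .$$
In particular $Y_m\ge0$ for $m\ge1$. The function $U$ is Pick, and so is $U'=(1-z)^{\alpha-1}$ when $\alpha>0$.

### The solution

Put
$$\lambda=\frac{[z^n]U'U^k}{[z^n]U^k}>0,\qquad r=\frac{[z^n]U^{k+1}}{[z^n]U^k},\qquad M=n-(k+1)\alpha,\qquad n_*=n-k\alpha .$$
The function $-z^{-n-1}U^k(U'-\lambda)$ has zero residue at $0$ and is $O(|z|^{-2})$ at infinity. It therefore has a unique primitive $\Phi$ on $\Omega\setminus\{0\}$ that vanishes at infinity. Uniqueness gives $\Phi(\bar z)=\overline{\Phi(z)}$. Define
$$V=z^nU^{-k}\Phi,\qquad W=U+(k+1)V .$$
Since $\Phi=O(z^{k-n})$ at $0$, both functions are analytic on $\Omega$. They are real on $(-\infty,1)$ and continue across the cut. From (1) we get $(k+1)(\lambda-1)=Mr$ and
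$$LV=U'-\lambda,\qquad LU=MU-(k+1)(U'-1),\qquad LW=M(U-r).\tag{3}$$

The main step is the following.

**Proposition 5.** *If $\alpha<1/2$, then $W$ and $-V$ are Pick. If $\alpha>1/2$, then $V$ and $U'-n_*V$ are Pick.*

We first check that these functions are admissible. For large $|z|$,
$$V(z)=\int_1^\infty s^{-n-1}\Big(\frac{U(sz)}{U(z)}\Big)^k\big(U'(sz)-\lambda\big)\,ds .$$
By dominated convergence, $V$ has the real limit $-\lambda/(n-k\max(\alpha,0))$ at infinity.

Now let $z\to1$. If $\alpha>0$, then $\Phi'=O(|1-z|^{\alpha-1})$, so $V$ has a real limit at $1$. If $\alpha=-\beta<0$, then
$$(z^{-n}U^kW)'=-z^{-n-1}U^kLW=O(|1-z|^{-(k+1)\beta}).$$
Since $\beta<1$, integration gives $U^kW=o(|1-z|^{-k\beta})$, so $W\to0$. As $-(k+1)V=U-W$ and $U$ is Pick, admissibility follows in all cases.

### Values on the cut

Write a point of the cut as $x=1+y$ with $y>0$. There $(1-z)^\alpha$ takes the value $\zeta=y^\alpha e^{-i\pi\alpha}$. Put
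$$q(y)=q_\alpha(y)=\frac{|1-\zeta|^2}{x}=\frac{1-2y^\alpha\cos\pi\alpha+y^{2\alpha}}{1+y}.$$
Direct calculation gives
$$q(y)=y^{2\alpha-1}q(1/y),\qquad A=\frac{\alpha(y^{2\alpha}-\zeta)}{yq}.\tag{4}$$
In particular $\operatorname{Im}A>0$. So any function $R$ on the cut can be written uniquely as
$$R=\sigma[R]\,A+\tau[R]$$
with $\sigma[R]$ and $\tau[R]$ real. Define
$$I[R]=n\sigma[R]+k\tau[R]=\frac{\operatorname{Im}(R\bar D)}{\operatorname{Im}A}.$$
From (4),
$$U=\frac{yq}{\alpha^2}A+\frac{1-y^{2\alpha}}{\alpha},\qquad U'=\frac q\alpha A-y^{2\alpha-1}.\tag{5}$$

A *barrier* is a function $X$, analytic near each point of $H$, such that $\inf_H\operatorname{Im}X>0$ and $\sigma[LX]'>0$ on the cut.

**Lemma 6.** *An admissible $Y$ is Pick if either*

*(i) $I[LY]\ge0$ on the cut, or*

*(ii) $\sigma[LY]'\ge0$ on the cut and a barrier exists.*

*Proof.* In case (i) let $X$ be the constant $i$, for which $I[LX]=|D|^2/\operatorname{Im}A>0$. In case (ii) let $X$ be a barrier.

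Suppose $Y$ is not Pick. Then $c=\sup_H(-\operatorname{Im}Y/\operatorname{Im}X)$ is positive, and by admissibility it is attained. Put $Z=Y+cX$. The harmonic function $\operatorname{Im}Z$ is nonnegative on $H$ and positive on $(-\infty,1)$. It is therefore positive in the open half-plane, and so it vanishes at some point $x$ of the cut.

At this boundary minimum, $Z(x)$ is real, $b=Z'(x)$ is real and nonnegative, and $\operatorname{Im}Z''(x)\ge0$. Let $R=LZ$. At $x$ we have $\sigma[R]=-kZ$ and $\tau[R]=nZ-xb$, so
$$I[R]=-kxb\le0 .$$
This is a contradiction in case (i).

Next, at $x$,
$$\operatorname{Im}R'=-kZ\operatorname{Im}A'-kb\operatorname{Im}A-x\operatorname{Im}Z''.$$
Comparing this with the derivative of $\operatorname{Im}R=\sigma[R]\operatorname{Im}A$ gives
$$\sigma[R]'=-kb-x\,\frac{\operatorname{Im}Z''}{\operatorname{Im}A}\le0 .$$
This is a contradiction in case (ii). ∎

## 4. Two elementary inequalities

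**Lemma 7.** *For $0<\alpha<1$ and $y>0$, the derivative $q_\alpha'(y)$ has the sign of $\alpha-\frac12$. Also $q_\alpha(0+)=1$.*

*Proof.* Put $p=1/\alpha$, $t=y^\alpha$ and $\omega=e^{i\pi/p}$. Then
$$\frac{\sin\pi\alpha}{q}=\operatorname{Im}\frac{t^p-\omega^p}{t-\omega}=p\int_0^1\operatorname{Im}\big(st+(1-s)\omega\big)^{p-1}ds .$$
The $t$-derivative of this is $p(p-1)\int_0^1s\operatorname{Im}(st+(1-s)\omega)^{p-2}ds$. The argument of $st+(1-s)\omega$ lies in $(0,\pi/p)$, and $|p-2|<p$. So the derivative has the sign of $p-2$. The value at $0+$ is immediate. ∎

**Lemma 8.** *Let $p\ge2$, $\omega=e^{i\pi/p}$, $t>0$ and $0<t_0<1$. Then*
$$\frac{1-t_0^p}{1-t_0}\cdot\frac{|t-\omega|^2}{1+t^p}\ \ge\ 1-\frac{t^2}{t_0}.$$

*Proof.* We may assume $t^2<t_0$. Write $t_0=e^{-2a}$ and $t=e^{-a-b}$ with $a,b>0$. Using $|t-\omega|^2=4t\big(\sinh^2\frac{a+b}2+\sin^2\frac\pi{2p}\big)$, the claim becomes
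$$\sinh^2\frac{b-a}2+\sin^2\frac{\pi}{2p}\ \ge\ \frac{\sinh a\,\sinh b}{2\sinh pa}\,(e^{-pa}+e^{-pb})=:T .$$
We use three bounds:
$$\sin^2\frac\pi{2p}\ge\frac2{p^2},\qquad \sinh pa\ge p\sinh a,\qquad e^{-pu}\sinh u\le ue^{-(p-1)u}\le\frac1p\quad(u>0).$$

If $b\le a$, they give $T\le1/p^2$, which suffices.

If $b=a+d$ with $d>0$, the addition formula gives $e^{-pa}\sinh b\le p^{-1}\cosh d+\sinh d$. With $s=\sinh(d/2)$ we obtain
$$T\le\frac{1+s^2}{p^2}+\frac{s\sqrt{1+s^2}}p\le\frac{2(1+s^2)}{p^2}+\frac{s^2}4\le\frac2{p^2}+s^2 .\qquad∎$$

## 5. Proof of Proposition 5 and Theorem 1

For $\alpha>0$ let $J(y)=y^{1-\alpha}q(y)=y^\alpha q(1/y)$. By Lemma 7, one of these two expressions shows that $J'>0$. By (4), the constant function $i$ satisfies
$$\sigma[Li]=\frac{\operatorname{Re}D}{\operatorname{Im}A}=\frac{nJ-k\alpha(y^\alpha-\cos\pi\alpha)}{\alpha\sin\pi\alpha}.\tag{6}$$

### 5.1. The case $0<\alpha<1/2$

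Here $q$ decreases and $yq=y^{2\alpha}q(1/y)$ increases. By (3) and (5), both $\sigma[L(-V)]=-q/\alpha$ and $\sigma[LW]=Myq/\alpha^2$ increase. By Lemma 6(ii), it remains to find a barrier.

With $t=y^\alpha$,
$$\sigma[LU]=\frac M{\alpha^2}\,t^2q(1/y)-\frac{k+1}\alpha\,q(y).$$
Both terms are increasing in $t$. For $t\ge1$, the $t$-derivative of $t^2q(1/y)$ is at least $2q(1)$. On $[0,1]$, the function $-dq/dt$ is continuous and positive, with value $2\cos\pi\alpha$ at $0$. So $\frac d{dt}\sigma[LU]$ is bounded below by a positive constant.

By (6), $\frac d{dt}\sigma[Li]\ge-k/\sin\pi\alpha$. Hence $U+i\varepsilon$ is a barrier for small $\varepsilon>0$.

### 5.2. The case $1/2<\alpha<1$

**The function $V$.** With $v=\log y$, differentiation gives
$$(1+y)^2(J-y^\alpha)'=2\big[(1-\alpha)\cosh\alpha v-\alpha\cosh(1-\alpha)v-\cos\pi\alpha\big].$$
The bracket is smallest at $v=0$, where it equals $\sin\frac{\pi(2\alpha-1)}2-(2\alpha-1)\ge0$. Up to an additive constant, the numerator in (6) is $n_*J+k\alpha(J-y^\alpha)$. So the constant $i$ is a barrier. Since $\sigma[LV]=q/\alpha$ increases, $V$ is Pick by Lemma 6(ii).

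**A lower bound for $\lambda$.** Since $A(0)=1$ and $A(1-)=\infty$, there is $z_0\in(0,1)$ with $D(z_0)=0$. Put $p=1/(1-\alpha)>2$ and $t_0=(1-z_0)^{1/p}$. We have $V'(z_0)\ge0$ because $V$ is Pick. So (3) and (1) give
$$\lambda=U'(z_0)+z_0V'(z_0)\ge\frac1{t_0},\qquad \frac n{n_*}=\frac{A(z_0)}{A(z_0)-\alpha}=\frac{z_0U'(z_0)}{U'(z_0)-1}=\frac{1-t_0^p}{1-t_0}.\tag{7}$$

**The function $Y=U'-n_*V$.** On the cut,
$$LY=DU'+(1-\alpha)\frac xyU'-n_*(U'-\lambda).$$
By (4) and Lemma 7, $q\ge y^{2\alpha-1}$. Hence $I[U']=nq/\alpha-ky^{2\alpha-1}\ge0$, and we may drop the middle term:
$$I[LY]\ge|D|^2\frac q\alpha-n_*\Big(\frac{nq}\alpha-ky^{2\alpha-1}-k\lambda\Big).$$
Write $D=n_*-k(A-\alpha)$ and $S=U'-1$. From (1), (5) and the definition of $q$,
$$\frac q\alpha\operatorname{Re}(A-\alpha)=\operatorname{Re}U'+y^{2\alpha-1}-q,\qquad \frac q\alpha|A-\alpha|^2=\frac{\alpha|S|^2}x,\qquad q-y^{2\alpha-1}=1-\frac{y|S|^2}x .$$
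Substituting,
$$\frac{I[LY]}{kn_*}\ \ge\ \lambda-2\operatorname{Re}U'+q-y^{2\alpha-1}+\frac{k\alpha}{n_*}\frac{|S|^2}x\ =\ \lambda-|U'|^2+\frac n{n_*}\frac{|S|^2}x.\tag{8}$$
Put $t=y^{1/p}$ and $\omega=e^{i\pi/p}$, so that $U'=\omega/t$ and $x=1+t^p$. By (7), $t^2$ times the right side of (8) is at least
$$\frac{t^2}{t_0}-1+\frac{1-t_0^p}{1-t_0}\cdot\frac{|t-\omega|^2}{1+t^p}.$$
This is nonnegative by Lemma 8. So $Y$ is Pick by Lemma 6(i).

### 5.3. The case $\alpha=-\beta$ with $0<\beta<1$

We have $I[L(-V)]=nq/\beta+ky^{2\alpha-1}+k\lambda>0$, so $-V$ is Pick.

For $W$, fix $y>0$ and abbreviate
$$\sigma=\sigma[U]=\frac{q_\beta(1/y)}{\beta^2},\qquad\tau=\tau[U]=\frac{y^{-2\beta}-1}\beta .$$
Then $I[LW]=M(n\sigma+k\tau-kr)$. It suffices to prove
$$r_m:=\frac{[z^m]U^2}{u_m}\le m\sigma+\tau\qquad(m\ge1).\tag{9}$$
Indeed, (9) says that $U^2\le\sigma zU'+\tau U$ coefficientwise. Multiplying by $U^{k-1}$ and extracting $[z^n]$ gives $r\le n\sigma/k+\tau$, so Lemma 6(i) applies.

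Expanding $U^2$ gives
$$r_m=\frac2\beta(\rho_m-1),\qquad\rho_m=\prod_{j=1}^{m-1}\Big(1+\frac\beta{j+\beta}\Big).$$
From $j+\beta\ge1+j\beta$ and $\sum_{j<m}1/j\le\log 2m$ we get, respectively,
$$r_m\le\frac{2(m-1)}{1+\beta},\qquad\rho_m\le(2m)^\beta.\tag{10}$$
By the first bound, (9) holds whenever $\sigma\ge2/(1+\beta)$ and $\sigma+\tau\ge0$.

If $\beta\ge1/2$, both conditions hold, since $\sigma\ge\beta^{-2}$ by Lemma 7 and $\tau\ge-1/\beta$.

Now let $\beta<1/2$ and put $v=(1-y^{-\beta})/\beta$. Using $\sin^2(\pi\beta/2)\ge2\beta^2$, we have
$$\tau=\beta v^2-2v,\qquad\sigma\ge\frac y{1+y}\big(v^2+8y^{-\beta}\big).$$

If $y\ge1$, then $v\ge0$, and both conditions hold again:
$$\sigma\ge\tfrac12v^2+4-4\beta v\ge2,\qquad \sigma+\tau\ge(\tfrac12+\beta)(v-2)^2+2-4\beta\ge0 .$$

If $y<1$, then $\sigma\ge4y^{1-\beta}$. The second bound in (10) gives $\rho_m\le y^{-\beta}(2my)^\beta\le y^{-\beta}(1+2\beta my)$. Therefore
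$$r_m\le-2v+4my^{1-\beta}\le\tau+m\sigma .$$

This proves (9) and completes the proof of Proposition 5. ∎

### 5.4. Proof of Theorem 1

If $\alpha<1/2$, Proposition 5 gives $0\le W_m\le u_m$ for $m\ge1$. Since $M>N-1$, Lemma 4 applies with $Y=W$ and $\ell\equiv M$.

If $\alpha>1/2$, Proposition 5 gives $0\le V_m\le(m-\alpha)u_m/n_*$ for $m\ge1$. Since $n_*\ge N$, Lemma 4 applies with $Y=V$ and $\ell(m)=m-\alpha$.

Composing the kernels for $k=1,\dots,n-1$ gives the required Markov chain. For fixed $n$, the laws $\mu_{n,k}$ are continuous in $\alpha$. Subsequential limits of the kernels therefore cover $\alpha\in\{-1,0,1/2\}$.

Conversely, let $\alpha=-\beta<-1$ and suppose the linear selection rule holds. If $[n-2]$ is a block of $\Pi_2$, it survives to $\Pi_3$ with probability $1/(n-2)$. Hence
$$\frac{w_{n-2}}{B_{n,3}}\ge\frac1{n-2}\cdot\frac{w_{n-2}w_2}{B_{n,2}},$$
that is, $B_{n,3}/B_{n,2}\le(n-2)/w_2$. But for fixed $k$,
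$$\frac{k!}{n!}B_{n,k}=[z^n]U^k\sim\frac{n^{k\beta-1}}{\beta^k\,\Gamma(k\beta)} .$$
So $B_{n,3}/B_{n,2}$ has order $n^\beta$, a contradiction for large $n$. ∎

## 6. Proof of Theorem 2

For laws on partitions of $\mathbb N$, write $\nu\preceq\nu'$ if they have a coupling in which the second partition refines the first. The space of partitions of $\mathbb N$ is compact, and refinement is a closed relation.

**Lemma 9.** *Let $(\nu_t)$ be a weakly continuous family of exchangeable laws, indexed by an interval or by $\mathbb N$, with $\nu_s\preceq\nu_t$ for $s<t$. Then there is an exchangeable fragmentation with these marginals.*

*Proof.* Enumerate a countable dense set of times that includes any endpoints. Chain the couplings along the first $n$ of these times, taken in increasing order. Then relabel by an independent uniform permutation of $[n]$. A diagonal subsequential limit as $n\to\infty$ is a refining exchangeable process on the dense set, with the right marginals. Extend it to the remaining times by monotone limits from the right. Weak continuity identifies the remaining marginals. ∎

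**Part (a).** By Lemma 9, it suffices to show that $(\alpha,\theta)\preceq(\alpha',\theta')$ if and only if $\alpha\le\alpha'$ and $\alpha+\theta\le\alpha'+\theta'$.

For necessity, recall that $\log K_n/\log n\to\alpha$ almost surely [10, Chapter 3], and that
$$\mathbb P(K_n=1)=\frac{(1-\alpha)_{n-1}}{(1+\theta)_{n-1}}\asymp n^{-\alpha-\theta}.$$
Refinement can only increase $K_n$, so both inequalities follow.

For sufficiency, let $\gamma=\alpha+\theta>0$. For $1\le m\le n$,
$$\frac{m-\alpha'}{m-\alpha}\le\frac{n-\alpha'}{n-\alpha}\le\frac{n-\alpha'+\gamma}{n-\alpha+\gamma}\le\frac{n+\theta'}{n+\theta}.$$
Suppose the two partitions have been coupled on $[n]$, and place $n+1$ in the finer one by its own rule. The probability that it joins a block contained in a given coarse block $C$ is at most
$$\frac{|C|-\alpha'}{n+\theta'}\le\frac{|C|-\alpha}{n+\theta}.$$
When this happens, put $n+1$ in $C$. When $n+1$ starts a new fine block, every coarse placement preserves refinement. We use that event to supply the remaining probabilities required by the coarse rule. Induction on $n$ gives the coupling.

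**Parts (b) and (c).** Let $\nu,\nu'$ be Gibbs laws of the same type $\alpha\in[-1,1)$. Let $K_n,K_n'$ be independent copies of their block counts, and suppose that $\mathbb P(K_n\le K_n')\to1$.

Evaluate an independent Gibbs fragmentation of $[n]$ from Theorem 1 at times $K_n$ and $K_n'$. This couples the restrictions of $\nu$ and $\nu'$ to $[n]$, and refinement holds with probability tending to $1$. A subsequential limit shows that $\nu\preceq\nu'$.

This applies to $(\alpha|s)$ and $(\alpha|s')$ for $s<s'$. It also applies to the $(-\beta,k\beta)$ partitions, which have $k$ blocks with symmetric Dirichlet$(\beta)$ frequencies [10, Chapter 3]. Lemma 9 now gives both fragmentations.

For the last claim of (b), evaluate the fragmentation at monotonically coupled diversities, independent of it. The converse holds because refinement can only increase $K_n$. ∎

## 7. Proof of Theorem 3

**Step 1: a finite chain.** For $1\le m<n$ put
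$$\gamma_m=\gamma_m(n,\theta)=\frac1{n-m}\sum_{i=m}^{n-1}\frac1{i(i+1)}\prod_{l=m}^i\frac{n-l}{n-l+\theta},$$
and let $\gamma_n=0$. Then
$$(n-m+\theta)\gamma_m=(n-m-1)\gamma_{m+1}+\frac1{m(m+1)}.$$
Consequently, for some $c=c(n,\theta)$,
$$(n-m)\gamma_m-\theta\sum_{b<m}\gamma_b=\frac1m+c\qquad(1\le m\le n).\tag{11}$$

Start from $\{[n]\}$ at time $0$. Let each block of size $m$ shed a uniformly chosen subset of size $b<m$ at rate $m\gamma_b$. A specified split into sizes $a$ and $b$ then has rate $m(\gamma_a+\gamma_b)/\binom ma$.

Let $Q_\theta$ be the generator and $p_\theta(\pi)=\theta^{k-1}\prod_i(n_i-1)!/(1+\theta)_{n-1}$ the Ewens law, where $\pi$ has block sizes $n_1,\dots,n_k$. For $\theta>0$, (11) gives
$$\frac{(p_\theta Q_\theta)(\pi)}{p_\theta(\pi)}=\frac1\theta\sum_{i<j}n_in_j(\gamma_{n_i}+\gamma_{n_j})-\sum_in_i\sum_{b<n_i}\gamma_b=\frac{k+nc}\theta .$$
The function $\partial_\theta\log p_\theta(\pi)$ is also $k/\theta$ plus a constant. Both functions have mean zero under $p_\theta$, so they are equal. Thus $p_\theta$ solves the forward equation, and the chain has Ewens marginals.

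The definition of $\gamma_m$ also gives $\gamma_m\le1/(nm)$ and, locally uniformly in $a\in(0,1)$,
$$n^2\gamma_{\lceil na\rceil}\to\frac1{1-a}\int_a^1\Big(\frac{1-y}{1-a}\Big)^\theta\frac{dy}{y^2}=g_\theta(a).$$

**Step 2: the limiting dynamics.** Fix $j$. Let $E$ be the compact space of pairs $e=(\pi,(x_C)_{C\in\pi})$, where $\pi$ is a partition of $[j]$ and each $x_C\in[0,1]$. Set $d(e,e')=\sum_C|x_C-x'_C|$ if $\pi=\pi'$, and $d(e,e')=j$ otherwise.

For $C\in\pi$ and $v\in(0,1)$, define a random state $T_{C,v}e$ as follows. Select each element of $C$ independently with probability $v$. The selected elements form a block of mass $vx_C$, and the others form a block of mass $(1-v)x_C$. Discard an empty block. Then $\mathbb E\,d(e,T_{C,v}e)\le(1+j^2)v$.

For Lipschitz $\psi$ define
$$\mathcal G_\theta\psi(e)=\sum_{C\in\pi}\int_0^1\phi_\theta(x_C,v)\,\mathbb E\big[\psi(T_{C,v}e)-\psi(e)\big]\frac{dv}v,\qquad\phi_\theta(x,v)=vx^2g_\theta(vx),\tag{12}$$
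with $\phi_\theta(0,v)=0$. Since $ag_\theta(a)\le1$ and $-2g_\theta\le ag_\theta'\le0$, we have $0\le\phi_\theta\le x$ and $|\partial_x\phi_\theta|\le2$.

Restricting the integral to $v>\varepsilon$ gives a bounded generator. Let $P^\varepsilon_{s,t}$ be its transition operators. Couple two copies of this process by making the same jumps at the smaller of their two rates, whenever their partitions agree.

Common jumps do not increase $d$. The other jumps of $C$ occur at rate at most $2|x_C-x_C'|\,dv/v$, and each increases $d$ by at most $(1+j^2)v$ in mean. When the partitions differ, $d$ is already maximal. Gronwall's inequality therefore gives
$$\operatorname{Lip}(P^\varepsilon_{s,t}\psi)\le e^{2(1+j^2)(t-s)}\operatorname{Lip}\psi.\tag{13}$$

The truncation changes $\mathcal G_\theta\psi$ by $O(\varepsilon\operatorname{Lip}\psi)$. By (13) and Duhamel's formula, $P^\varepsilon_{s,t}\psi$ converges uniformly as $\varepsilon\to0$. The limits $P_{s,t}$ form a Feller transition family whose generator is (12) on Lipschitz functions.

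**Step 3: convergence.** In the chain of Step 1, record the restriction to $[j]$ and the relative sizes of the blocks that meet $[j]$. This is a Markov chain $\xi^n$ on a finite subset of $E$. Call its generator $\mathcal G^n_\theta$ and its transition operators $P^n_{s,t}$. Let $\delta_n(\theta)$ be the supremum of $|\mathcal G_\theta^n\psi-\mathcal G_\theta\psi|$ over that subset and over all $\psi$ with $\operatorname{Lip}\psi\le1$.

We claim that $\delta_n$ is uniformly bounded and tends to $0$ pointwise. Since $\gamma_b\le1/(nb)$, each block and each shed size $b$ contribute at most $(1+j^2)/n$ to $\mathcal G_\theta^n\psi$. This gives the uniform bound. It also shows that the sizes with $b/n\notin[\eta,1-\eta]$ contribute $O(\eta)$. The same holds in (12) for the range $vx_C\notin[\eta,1-\eta]$.

In the remaining range the block has at least $\eta n$ elements. So the allocation of the elements of $[j]$ is within $O(1/(\eta n))$ in total variation of independent selection. By Step 1, the remaining sum is a Riemann sum that converges, uniformly in the state and in $\psi$, to the corresponding part of (12). This proves the claim.

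Duhamel's formula and (13) now give
$$|P^n_{s,t}\psi-P^\varepsilon_{s,t}\psi|\le C_{j,t}\operatorname{Lip}\psi\,\Big(\varepsilon+\int_s^t\delta_n(\theta)\,d\theta\Big).$$
Hence the finite-dimensional distributions of $\xi^n$ converge to those of the Markov process $\xi_j$ with transitions $P_{s,t}$, started from $(\{[j]\},1)$.

**Step 4: the process on $\mathbb N$.** The limits inherit consistency in $j$, exchangeability and refinement from the finite chains. Kolmogorov's theorem, followed by right limits as in Lemma 9, gives an exchangeable fragmentation $\Pi$ with Ewens marginals.

In an Ewens partition, relative block sizes converge almost surely to the block frequencies. So the masses in $\xi_j(\theta)$ are almost surely the frequencies of the corresponding blocks of $\Pi(\theta)$. Up to null sets, the $\sigma$-fields generated by $\xi_j(\theta)$ therefore increase to the one generated by $\Pi(\theta)$.

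For $i\le j$, the past and future of $\Pi|_{[i]}$ are conditionally independent given $\xi_j(\theta)$. Let $j\to\infty$, using martingale convergence, and then let $i\to\infty$. This shows that $\Pi$ is Markovian. ∎
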